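# Experimenting Against Nature: Exact Minimax Regret with Many Treatments

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision-maker (DM) assigns $T$ subjects, one at a time, to $K$ treatments and then adopts one treatment. Her minimax regret, called minimax *simple regret* in the bandit literature, is known sharply for two treatments and up to constant factors otherwise. We find the constant when treatments are numerous. As $K\to\infty$ and $T/K\to\infty$, at any relative rates, the minimax regret is
$$(1+o(1))\,\sigma\sqrt{\frac{K}{eT}} .$$
This holds for Gaussian and sub-Gaussian outcomes of scale $\sigma$, and with $\sigma=1/2$ for outcomes in $[0,1]$. The proof reduces the game between the DM and Nature to a stopping game for one Brownian motion, which has an explicit saddle point. The result extends to unequal variances and to every increasing log-concave loss. We also find the exact price of robustness. Under every asymptotically minimax design, the probability of missing a superior treatment falls at best exponentially in its standardized advantage. A DM who knew the advantage could make it fall exponentially in the square.

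## 1 Introduction

An experimenter who must pick one of many treatments can save subjects by abandoning unpromising ones early. How early she should do so depends on treatment effects that she does not know. Minimax regret poses the question without a prior: how small can she make her worst-case expected shortfall from the best treatment?

With two treatments, the large-sample answer is the Neyman allocation (Adusumilli, 2022). With $K$ treatments and $T$ subjects, the answer has order $\sqrt{K/T}$, but to our knowledge its constant has not been determined. For outcomes in $[0,1]$, the standard lower bound is $\frac1{20}\sqrt{K/T}$ (Bubeck, Munos and Stoltz, 2011). The best upper bound we know is $\sqrt{2K/T}$, which follows from Lattimore and Szepesvári (2019). We show that the constant for many treatments is $1/(2\sqrt e)\approx0.303$, and we construct a design that attains it.

Our approach comes from Che, Li and Luo (2026), who study belief formation when signal quality is unknown. They treat minimax regret as a zero-sum game in which Nature mixes pure noise with a signal of strength $1/\sqrt n$, where $n$ is the sample size. They solve the resulting Gaussian limit game by showing that the best reply to this mixture leaves Nature no profitable deviation. They do not consider experimental design, and we use their method without relying on their theorems.

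The same kind of mixture appears here one treatment at a time. Nature makes all treatments identical except one, whose advantage is the standard error of $T/K$ observations. Any given treatment is therefore probably ordinary and possibly slightly better. In the limit, the DM watches one Brownian motion and decides when to discard it. Her best reply is a straight stopping boundary, and against that boundary Nature cannot gain by changing the advantage.

The main work is to show that Nature gains nothing from any *other* configuration. The DM does not know the mean of an ordinary treatment. The means may be spread arbitrarily, and there may be any number of good treatments. Our design handles all of these cases with a vanishing share of the sample.

We then allow unequal variances and nonlinear losses. One consequence is the sharp sample size for selecting an $\varepsilon$-best treatment with probability $1-\delta$, at every fixed $\delta$. Our results are asymptotic in $K$. They do not give the constant for a fixed $K\ge3$.

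## 2 Model

### 2.1 Primitives

There are $K$ treatments, indexed by $i\in[K]$. Outcomes of treatment $i$ are independent draws from a distribution $\nu_i$ with mean $\mu_i$. The DM knows a scale $\sigma_i>0$ such that
$$\mathbb E\,e^{s(X-\mu_i)}\le e^{s^2\sigma_i^2/2}\qquad\text{for all }s\in\mathbb R,\ X\sim\nu_i. \tag{1}$$
We call $\sigma_i^2$ a *variance proxy* and $\nu=(\nu_1,\dots,\nu_K)$ a *data-generating process* (DGP).

The DM knows only that $\nu$ lies in a set $\Pi$ of DGPs satisfying (1). We assume one of the following.

- **(G)** $\Pi$ contains every Gaussian DGP with variances $\sigma_1^2,\dots,\sigma_K^2$.
- **(B)** Every $\sigma_i$ equals $1/2$, and $\Pi$ contains every Bernoulli DGP.

By Hoeffding's lemma, (B) covers the set of all DGPs with outcomes in $[0,1]$.

### 2.2 The Robust Design Problem

A **design** assigns at most $T$ subjects in sequence and then adopts a treatment $\hat I$. Each decision may depend on earlier outcomes and on private randomization. Define
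$$V=\sum_i\sigma_i^2,\qquad w_i=\frac{\sigma_i^2}{V},\qquad \bar w=\max_i w_i,\qquad u=\sqrt{\frac VT}.$$
We measure regret in units of $u$:
$$G=\frac{\max_i\mu_i-\mu_{\hat I}}{u}.$$
For a loss function $\ell$, the DM solves
$$R^*(\ell)=\inf_{\text{designs}}\ \sup_{\nu\in\Pi}\ \mathbb E_\nu\,\ell(G). \tag{P}$$

All limits are taken along a **many-treatment sequence**, meaning a sequence of problems with
$$\bar w\to0\qquad\text{and}\qquad T/K\to\infty .$$

### 2.3 Examples of Loss Functions

**Expected regret.** The standard criterion is $\ell(x)=x$.

**Mean-square regret.** The loss $\ell(x)=x^2$ puts more weight on large mistakes (Kitagawa, Lee and Qiu, 2022).

**Failure probability.** The loss $\ell(x)=\mathbf 1\{x>a\}$ gives the probability of adopting a treatment more than $au$ below the best.

## 3 Special Case: Expected Regret with Equal Variances

In this section $\ell(x)=x$ and $\sigma_i=\sigma$. Thus $w_i=1/K$ and $u=\sigma\sqrt{K/T}$.

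### 3.1 The Finite and Limit Games

**The finite game.** The DM chooses a design, Nature chooses a DGP, and Nature receives $\mathbb E_\nu G$.

One family of DGPs plays a special role. Under (G), let $\nu^0$ be the Gaussian DGP with all means $0$. Under (B), let it be the Bernoulli DGP with all means $1/2$. Let $\nu^{i,c}$ raise the mean of treatment $i$ by $cu$. The *miss probability* of a design is
$$m(c)=\sum_i w_i\,\mathbb P_{\nu^{i,c}}(\hat I\ne i).$$
By drawing $i$ with probabilities $w_i$ and playing $\nu^{i,c}$, Nature earns $c\,m(c)$.

**The limit game.** Consider a single treatment, and let one unit of time stand for $T/K$ of its observations. The DM observes $X_t=ct+B_t$, where $B$ is a standard Brownian motion. She chooses a possibly randomized stopping time $\tau\in[0,\infty]$ at which to discard the treatment. Almost all treatments are ordinary, so her budget constraint becomes
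$$\mathbb E_0\,\tau\le1,$$
where the subscript is the value of $c$. Nature chooses $c\ge0$ and receives $c\,\mathbb P_c(\tau<\infty)$.

### 3.2 Characterizing the Limit Equilibrium

**Theorem 1.** *The limit game has value $e^{-1/2}$ and the following saddle point.*

1. ***Nature's strategy:*** $c^*=1$.
2. ***DM's strategy:*** $\tau^*=\inf\{t: X_t\le (t-1)/2\}$.

*Moreover, $\mathbb P_c(\tau^*<\infty)=\min\{1,e^{1/2-c}\}$ for all $c\ge0$.*

*Proof.* See Appendix A.1.

If the DM knew $c$, her smallest miss probability would be $e^{-c^2/2}$. Nature thus trades the size of a mistake against its likelihood, and $ce^{-c^2/2}$ peaks at $c=1$. Against the boundary tuned to that value, Nature's payoff is at most $ce^{1/2-c}$, which also peaks at $c=1$.

### 3.3 Convergence of Finite Games

The limit game gives the DM a known baseline and confines Nature to one good treatment. The next theorem shows that neither simplification affects the value.

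**Theorem 2 (Exact minimax regret).** *As $K\to\infty$ and $T/K\to\infty$,*
$$\inf_{\text{designs}}\ \sup_{\nu\in\Pi}\ \mathbb E_\nu\Big[\max_i\mu_i-\mu_{\hat I}\Big]=(1+o(1))\,\sigma\sqrt{\frac{K}{eT}}.$$

*Proof.* See Appendix A.4.

**Proof sketch.** The lower bound is a change of measure between $\nu^0$ and $\nu^{i,1}$. The matching design has four stages.

**Stage 1: Fallback.** A small share of the sample is spent on a rough search. Its winner limits the loss if a later stage goes wrong.

**Stage 2: Benchmark.** The DM draws a large but bounded number of treatments at random and measures them accurately. Only a small fraction of all treatments can be noticeably better than the best one drawn. She uses that one as her baseline.

**Stage 3: Screening.** Nearly the whole sample is spent applying $\tau^*$ to every treatment, relative to the baseline. Treatments below the baseline are discarded at least as fast as ordinary ones. The few above it are cut off after a bounded time.

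**Stage 4: Final round.** The survivors are a small fraction of all treatments, so a small share of the sample is enough to compare them accurately.

Noticeable regret therefore arises only when the best treatment is discarded in Stage 3. If its advantage over the baseline is $c$, this has probability at most about $e^{1/2-c}$ and costs at most about $c$. Additional good treatments can only lower that cost.

### 3.4 The Price of Robustness

Call a sequence of designs *asymptotically minimax* if $\sup_{\nu\in\Pi}\mathbb E_\nu G\to e^{-1/2}$. Such designs cannot take full advantage of an easy problem.

**Theorem 3 (Price of robustness).** *Assume (G), and let $\nu^{i,c}$ be Gaussian.*

1. *Fix $c>0$. Every sequence of designs has $\liminf m(c)\ge e^{-c^2/2}$. Some sequence, depending on $c$, has $m(c)\to e^{-c^2/2}$.*
2. *Every asymptotically minimax sequence has*
$$\liminf m(c)\ge\min\{1,e^{1/2-c}\}\qquad\text{for all }c>0.$$
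*One asymptotically minimax sequence attains this bound for all $c$ simultaneously.*

*Proof.* See Appendix A.5, which also covers unequal variances.

For $c\ge1/2$, robustness multiplies the miss probability by $e^{(c-1)^2/2}$. An advantage $\Delta$ corresponds to $c=\Delta\sqrt{n}/\sigma$, where $n=T/K$. So in this local regime the informed DM's error exponent is proportional to $n$, while the robust DM's grows like $\sqrt n$. Che, Li and Luo (2026) obtain a similar contrast for their updating rule. Here it applies to every asymptotically minimax design.

## 4 General Case: Unequal Variances and Nonlinear Losses

### 4.1 General Setup

The scales $\sigma_i$ are now arbitrary, subject to $\bar w\to0$. Call $\ell:[0,\infty)\to[0,\infty)$ *regular* if it is nondecreasing, log-concave and not identically zero, and if $\ell(x)\to0$ as $x\downarrow0$. We allow $\log\ell=-\infty$ on an initial interval. The three losses in Section 2.3 are regular.

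### 4.2 Main Result

**Theorem 4.** *For every regular loss, along every many-treatment sequence,*
$$R^*(\ell)\ \longrightarrow\ \sup_{c\ge0}\ \ell(c)\,e^{-c^2/2}.$$

*Proof.* See Appendix A.4.

In the original units, the minimax expected regret is asymptotic to $\sqrt{V/(eT)}$. The minimax mean-square regret is asymptotic to $2V/(eT)$. The failure probability gives a formula for sample size.

**Corollary 1.** *Fix $\delta\in(0,1)$. Let $T^*$ be the smallest budget with which some design adopts a treatment within $\varepsilon$ of the best with probability at least $1-\delta$, for every $\nu\in\Pi$. If $\bar w\to0$ and $K\varepsilon^2/V\to0$, then*
$$T^*=(1+o(1))\,\frac{2V}{\varepsilon^2}\,\log\frac1\delta .$$

*Proof.* See Appendix A.4.

### 4.3 Proof Intuition

**Why can the DM do no better?** Nature places the good treatment at $i$ with probability proportional to $\sigma_i^2$. Every observation then carries the same average information, whichever treatment it comes from. Reallocating subjects cannot push the miss probability below $e^{-c^2/2}$ in the limit.

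**Why can Nature do no better?** A boundary tuned to advantage $\lambda$ has miss probability at most $e^{\lambda^2/2-\lambda c}$. The exponent is the tangent line to $-c^2/2$ at $\lambda$. When $\log\ell$ is concave, one tangent controls all of Nature's deviations. The following guarantee carries this tangent bound over to the finite game.

**Proposition 1.** *For every $\lambda>0$ there is a sequence of designs such that, for every $x>0$,*
$$\limsup\ \sup_{\nu}\ \mathbb E_\nu\big[e^{\lambda G}\,\mathbf 1\{G>x\}\big]\le e^{\lambda^2/2}.$$
*The supremum is over all DGPs satisfying (1).*

*Proof.* See Appendix A.3.

## 5 Related Literature

### 5.1 Minimax Regret and Selection of the Best

*(i) Treatment choice.* Manski (2004), Stoye (2009) and Hirano and Porter (2009) study minimax regret for a given sample. Kasy and Sautmann (2021) study adaptive assignment from a Bayesian perspective. Adusumilli (2022) solves the adaptive minimax problem for two treatments. Kato (2025) derives bounds with explicit constants for two-stage designs with $K$ fixed. As $K$ grows, designs with boundedly many stages lose an unbounded factor (Agarwal et al., 2017).

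*(ii) Simple regret.* The order $\sqrt{K/T}$ follows from Bubeck, Munos and Stoltz (2011) and Audibert and Bubeck (2010). Adopting the treatment of a randomly chosen subject turns a bound on cumulative regret into one on simple regret. This is how the cumulative bound $\sqrt{2KT}$ of Lattimore and Szepesvári (2019) applies here. Zimmert and Lattimore (2019) attain its leading term with an efficient algorithm. Our lower bound uses the established change-of-measure argument (Auer et al., 2002), in the form given by Gerchinovitz, Ménard and Stoltz (2020). What is new is that this bound is attained.

*(iii) Sample size for a given confidence.* Even-Dar, Mannor and Mansour (2006) and Mannor and Tsitsiklis (2004) establish the order $K\varepsilon^{-2}\log(1/\delta)$. Zhou and Tian (2022) treat unequal variances up to constants.

The closest result to ours is that of Hassidim, Kupfer and Singer (2020). For bounded outcomes, large $K$ and small $\delta$, they approach the sample size $\frac{K}{2\varepsilon^2}\log\frac1\delta$, and they prove it optimal among elimination algorithms. Corollary 1 holds at every fixed $\delta$ and against all designs. The difference matters for expected regret, whose worst case has miss probability $e^{-1/2}\approx0.61$.

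### 5.2 Sequential Testing and Search

The rule $\tau^*$ is a one-sided version of Wald's (1947) probability ratio test, and the lower bound in Theorem 1 is his inequality. Paulson (1964) uses straight boundaries to eliminate treatments. Likelihood-ratio search among alternatives with known distributions is studied by Zigangirov (1966) and by Chandrasekaran and Karp (2014). Li, Fan and Hong (2025) analyze greedy selection among many alternatives through boundary crossings. Our benchmark stage uses the familiar subsampling idea from infinite-armed bandits. Our final round is a weighted variant of the median elimination of Even-Dar, Mannor and Mansour (2006).

## 6 Conclusion

With many treatments, the minimax design problem reduces to deciding when to discard a single treatment. Nature hides one treatment with an advantage of one standard error, and the DM screens with a straight boundary. The resulting regret is $\sigma\sqrt{K/(eT)}$. No design that attains it can detect large advantages as reliably as an informed design would.

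Three problems remain open. We do not find the constant for fixed $K\ge3$ or for bounded $T/K$, and our design is not tuned for small $K$. We do not treat losses that fail to be log-concave, for which one tangent may not suffice. Finally, we do not treat cumulative regret. There, further search remains costly after a good treatment has been found, so the argument behind Stage 4 does not apply.

## References

Adusumilli, K. (2022). Neyman allocation is minimax optimal for best arm identification with two arms. arXiv preprint.

Agarwal, A., S. Agarwal, S. Assadi and S. Khanna (2017). Learning with limited rounds of adaptivity. *COLT*.

Audibert, J.-Y. and S. Bubeck (2010). Regret bounds and minimax policies under partial monitoring. *JMLR* 11.

Auer, P., N. Cesa-Bianchi, Y. Freund and R. Schapire (2002). The nonstochastic multiarmed bandit problem. *SIAM J. Comput.* 32.

Bubeck, S., R. Munos and G. Stoltz (2011). Pure exploration in finitely-armed and continuous-armed bandits. *Theoret. Comput. Sci.* 412.

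Chandrasekaran, K. and R. Karp (2014). Finding a most biased coin with fewest flips. *COLT*.

Che, Y.-K., L. Li and T. Luo (2026). Learning against Nature: Minimax regret and the price of robustness. arXiv:2602.15246.

Even-Dar, E., S. Mannor and Y. Mansour (2006). Action elimination and stopping conditions for the multi-armed bandit and reinforcement learning problems. *JMLR* 7.

Gerchinovitz, S., P. Ménard and G. Stoltz (2020). Fano's inequality for random variables. *Statist. Sci.* 35.

Hassidim, A., R. Kupfer and Y. Singer (2020). An optimal elimination algorithm for learning a best arm. *NeurIPS*.

Hirano, K. and J. Porter (2009). Asymptotics for statistical treatment rules. *Econometrica* 77.

Kasy, M. and A. Sautmann (2021). Adaptive treatment assignment in experiments for policy choice. *Econometrica* 89.

Kato, M. (2025). Minimax and Bayes optimal best-arm identification. arXiv preprint.

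Kitagawa, T., S. Lee and C. Qiu (2022). Treatment choice with nonlinear regret. arXiv preprint.

Lattimore, T. and C. Szepesvári (2019). An information-theoretic approach to minimax regret in partial monitoring. *COLT*.

Li, Z., W. Fan and L. J. Hong (2025). The (surprising) sample optimality of greedy procedures for large-scale ranking and selection. *Management Sci.* 71.

Mannor, S. and J. Tsitsiklis (2004). The sample complexity of exploration in the multi-armed bandit problem. *JMLR* 5.

Manski, C. (2004). Statistical treatment rules for heterogeneous populations. *Econometrica* 72.

Paulson, E. (1964). A sequential procedure for selecting the population with the largest mean from $k$ normal populations. *Ann. Math. Statist.* 35.

Stoye, J. (2009). Minimax regret treatment choice with finite samples. *J. Econometrics* 151.

Wald, A. (1947). *Sequential Analysis*. Wiley.

Zhou, R. and C. Tian (2022). Approximate top-$m$ arm identification with heterogeneous reward variances. *AISTATS*.

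Zigangirov, K. (1966). On a problem in optimal scanning. *Theory Probab. Appl.* 11.

Zimmert, J. and T. Lattimore (2019). Connections between mirror descent, Thompson sampling and the information ratio. *NeurIPS*.

## A Proofs

### A.1 Proof of Theorem 1

Let $\mathbb E_0\tau\le1$. Then $\tau$ is finite under $\mathbb P_0$, and Wald's identity gives $\mathbb E_0X_\tau=0$. By a change of measure and Jensen's inequality,
$$\mathbb P_c(\tau<\infty)=\mathbb E_0\,e^{cX_\tau-c^2\tau/2}\ge e^{-c^2/2}.$$
Hence $c^*=1$ guarantees Nature $e^{-1/2}$.

The time $\tau^*$ is the first time that $X_t-t/2$ reaches $-1/2$. Under $\mathbb P_0$ this process has drift $-1/2$, so $\mathbb E_0\tau^*=1$. A Brownian motion with drift $d$ reaches $-a<0$ with probability $\min\{1,e^{-2da}\}$. Taking $d=c-1/2$ and $a=1/2$ gives the stated miss probability. Finally, $ce^{1/2-c}\le e^{-1/2}$ for all $c\ge0$. ∎

### A.2 Nature's Guarantee

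**Lemma 1.** *For every $c>0$, $\ \liminf\ \inf_{\text{designs}}m(c)\ge e^{-c^2/2}$.*

*Proof.* Fix a design and draw $i$ with probabilities $w_i$. Let $P$ be the joint law of $i$ and the record of the experiment, including $\hat I$, when the DGP is $\nu^0$. Let $Q$ be their joint law when the DGP is $\nu^{i,c}$. Let $N_i$ be the number of subjects assigned to $i$.

In the Gaussian case, the chain rule for relative entropy gives
$$D:=\mathrm{KL}(P\|Q)=\sum_iw_i\,\mathbb E_{\nu^0}[N_i]\,\frac{c^2u^2}{2\sigma_i^2}\le\frac{c^2u^2T}{2V}=\frac{c^2}2 .$$
In the Bernoulli case, $u^2=K/(4T)\to0$, so $\nu^{i,c}$ is eventually well defined. The same calculation gives
$$D\le-\frac{T}{2K}\log\Big(1-\frac{c^2K}{T}\Big)\longrightarrow\frac{c^2}{2}.$$

Let $A=\{\hat I=i\}$. Under $P$, the index $i$ is independent of $\hat I$, so $\alpha:=P(A)\le\bar w$. Also $Q(A^c)=m(c)$. Write $H$ for the binary entropy function. Data processing gives
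$$D\ge\alpha\log\frac{\alpha}{1-m(c)}+(1-\alpha)\log\frac{1-\alpha}{m(c)}\ge(1-\alpha)\log\frac1{m(c)}-H(\alpha).$$
Once $\bar w\le1/2$, it follows that
$$m(c)\ge\exp\Big(-\frac{D+H(\bar w)}{1-\bar w}\Big).$$
Since $\bar w\to0$, the claim follows. ∎

### A.3 Proof of Proposition 1

Divide all outcomes by $u$. Treatment $i$ then has variance proxy $Tw_i$, and $G=\mu^*-\mu_{\hat I}$, where $\mu^*=\max_i\mu_i$.

Fix $h\in(0,1)$ with $1/h$ an integer. A *block* of treatment $i$ consists of $\lceil hTw_i\rceil$ new outcomes. Its average has mean $\mu_i$ and variance proxy $1/h$. Write the block size as $hTq_i$, and put $q(S)=\sum_{i\in S}q_i$ and $\bar q=\max_iq_i$. Then
$$1\le q([K])\le1+\frac K{hT},\qquad \bar q\le\bar w+\frac1{hT}. \tag{2}$$

For $t\ge h$, an *estimate of precision $t$* is the average of $\lceil t/h\rceil$ new blocks. It uses at most $2tq_iT$ subjects. Its error exceeds $x$ in a given direction with probability at most $e^{-tx^2/2}$.

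#### Preliminary Lemmas

**Lemma 2 (Halving).** *For nonempty $S\subseteq[K]$ and $t\ge h$, there is a procedure $\mathrm{Halve}(S,t)$ that uses at most $8t\,q(S)\,T$ subjects and returns $J\in S$ with*
$$\mathbb P\Big(\max_{i\in S}\mu_i-\mu_J>x\Big)\le8e^{-tx^2/8}\qquad\text{for all }x>0.$$

*Proof.* Set $S_0=S$. For $r=0,1,\dots$, as long as $S_r$ is nonempty, do the following.

1. Estimate every member of $S_r$ with precision $t_r=t(3/2)^r$. List the members in decreasing order of their estimates, breaking ties by index.
2. Let $U_r$ be the shortest initial segment with $q(U_r)>q(S_r)/2$.
3. Draw $J_r\in U_r$ with probabilities proportional to $q_i$, and record its current estimate.
4. Let $S_{r+1}$ be $U_r$ without its last member.

Return the $J_r$ with the largest recorded estimate.

The sets shrink strictly, so the procedure ends. Since $q(S_r)\le2^{-r}q(S)$, it uses at most $\sum_r2t(3/4)^rq(S)T=8tq(S)T$ subjects.

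Fix a best member $i^*$ of $S$. Call round $r$ *bad* if it underestimates $i^*$ by more than $x/2$ or overestimates $J_r$ by more than $x/2$. Given the round's estimates, any $i\in S_r$ is drawn with probability at most $2q_i/q(S_r)$. Therefore, given the earlier rounds, $J_r$ is overestimated by more than $x/2$ with probability at most
$$\sum_{i\in S_r}\frac{2q_i}{q(S_r)}\,e^{-t_rx^2/8}=2e^{-t_rx^2/8}.$$
So round $r$ is bad with probability at most $3e^{-t_rx^2/8}$.

Suppose no round is bad. In the round where $i^*$ leaves, every member of $U_r$ has an estimate at least as large as that of $i^*$. The largest recorded estimate is thus at least $\mu_{i^*}-x/2$, and so $\mu_J\ge\mu_{i^*}-x$.

Put $y=tx^2/8$. Since $(3/2)^r\ge1+r/2$, some round is bad with probability at most $3e^{-y}/(1-e^{-y/2})$. This is below $8e^{-y}$ when $y\ge2$. When $y<2$, the claimed bound exceeds one. ∎

Next fix $\theta>0$ and a positive integer $M$. To *screen treatment $i$ against $b$*, observe new block averages $Y_1,Y_2,\dots$ and form
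$$W_n=h\sum_{j\le n}(Y_j-b-\theta).$$
Stop at the first $n$ with $W_n\le-\lambda/2$, or at $n=M/h$ if that comes first. Call the stopping index $N_i$. The treatment is *discarded* if $W_{N_i}\le-\lambda/2$, and it *survives* otherwise.

**Lemma 3 (Screening).**

1. *Treatment $i$ is discarded with probability at most $e^{-\lambda(\mu_i-b-\theta)}$.*
2. *If $\mu_i\le b$, then*
$$\mathbb E[hN_i]\le\frac\lambda{2\theta}+h+\frac{\sqrt{2h\log(1+M/h)}}{\theta}.$$

*Proof.* The variables $\xi_j=h(Y_j-\mu_i)$ are independent and centered, with variance proxy $h$.

For part 1, let $d=\mu_i-b-\theta$. The bound is trivial if $d\le0$. If $d>0$, the increments of $W$ are $\xi_j+hd$, so $e^{-2dW_n}$ is a nonnegative supermartingale starting at one. By the maximal inequality, it reaches $e^{\lambda d}$ with probability at most $e^{-\lambda d}$.

For part 2, put $W'_n=\sum_{j\le n}(\xi_j-h\theta)$, so that $W'_n\ge W_n$. Applying the same stopping rule to $W'$ gives an index $N'\ge N_i$. Since $W'_{N'-1}>-\lambda/2$, optional stopping yields
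$$\theta\,\mathbb E[hN']=-\mathbb E\,W'_{N'}\le\frac\lambda2+h\theta+\mathbb E\max\{0,-\xi_1,\dots,-\xi_{M/h}\}.$$
The last term is at most $\sqrt{2h\log(1+M/h)}$, by the usual bound for a maximum of sub-Gaussian variables. ∎

#### Step 1: Constants

Fix $\eta\in(0,1/30)$ and set
$$\theta=\frac{\lambda}{2(1-22\eta)},\qquad C=1+\int_0^\infty16\lambda\,e^{2\lambda x-\eta x^2/8}\,dx,\qquad \rho=\frac{\eta^2}{5C^2}.$$
Then choose, in this order:

- $t_4\ge1$ with $8e^{-t_4\eta^2/8}\le\rho$;
- an integer $M\ge48t_4/(\rho\eta)$, and $\zeta=\eta/M$;
- an integer $k$ with $(1-\zeta/2)^k\le\rho$;
- $t_2\ge1$ with $2ke^{-t_2\eta^2/2}\le\rho$;
- $h$ with $1/h$ an integer and $h+\theta^{-1}\sqrt{2h\log(1+M/h)}\le\eta$.

These constants depend only on $\lambda$ and $\eta$. By (2), far enough along the sequence of problems,
$$q([K])\le1+\eta,\qquad 2kt_2\bar q\le\eta,\qquad 2\bar q\le\frac{\eta}{16t_4},\qquad \frac{2M^2\bar q}{\eta^2}\le\rho. \tag{3}$$
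We assume (3) from now on. It does not involve $\nu$.

#### Step 2: The Design

1. **Fallback.** Let $I_1=\mathrm{Halve}([K],\eta)$.
2. **Benchmark.** Draw $k$ treatments independently, with probabilities proportional to $q_i$. Estimate each draw with precision $t_2$. Let $I_2$ be a draw with the largest estimate, and let $b$ be that estimate plus $\eta$.
3. **Screening.** Screen every treatment against $b$, and let $S$ be the set of survivors. *Abort* and adopt $I_1$ if this stage is about to exceed $(1-18\eta)T$ subjects, or if it ends with $q(S)>\eta/(16t_4)$.
4. **Final round.** Adopt $\mathrm{Halve}(S\cup\{I_1,I_2\},t_4)$.

By Lemma 2 and (3), the four stages use at most $16\eta T$, $\eta T$, $(1-18\eta)T$ and $\eta T$ subjects. The budget therefore holds on every realization.

#### Step 3: The Benchmark Is Good

Let $\mathcal H=\{i:\mu_i>b\}$, and let $\mathcal E$ be the event
$$\mu_{I_2}\ge b-2\eta\qquad\text{and}\qquad q(\mathcal H)\le\zeta .$$
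We claim that $\mathbb P(\mathcal E^c)\le2\rho$.

Let $y$ be the largest of the means for which $q(\{i:\mu_i\ge y\})>\zeta$. Then $q(\{i:\mu_i>y\})\le\zeta$. Each draw has mean at least $y$ with probability at least $\zeta/2$. So, except with probability $\rho$, some draw has mean at least $y$. Except with a further probability $\rho$, all $k$ estimates are accurate to within $\eta$. When both events occur, $b\ge y$ and $\mu_{I_2}\ge b-2\eta$. This proves the claim.

#### Step 4: Aborting Is Rare

Condition on the first two stages, and suppose $\mathcal E$ holds. Give each treatment its own unlimited supply of new outcomes. Define $N_i$ and $S$ from these supplies, as if screening were never interrupted. The $N_i$ are then independent, and $0\le hN_i\le M$. By Lemma 3, $\mathbb E[hN_i]\le1-21\eta$ for $i\notin\mathcal H$.

Uninterrupted screening uses $T\sum_iq_ihN_i$ subjects. The sum $\sum_iq_ihN_i$ has mean at most
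$$(1+\eta)(1-21\eta)+\zeta M\le1-19\eta$$
and variance at most $M^2\sum_iq_i^2\le2M^2\bar q$. By Chebyshev's inequality and (3), it exceeds $1-18\eta$ with probability at most $\rho$.

A survivor has $hN_i=M$. So each $i\notin\mathcal H$ survives with probability at most $1/M$, and
$$\mathbb E\,q(S)\le\frac{2}{M}+\zeta\le\frac3M .$$
By Markov's inequality, $q(S)>\eta/(16t_4)$ with probability at most $\rho$. Hence, on $\mathcal E$, the design aborts with conditional probability at most $2\rho$.

#### Step 5: The Regret

Let $G_1=\mu^*-\mu_{I_1}$. Let $G_4$ be the shortfall of the adopted treatment from the best member of $S\cup\{I_1,I_2\}$, with $G_4=0$ after an abort. Let $\mathcal G$ be the event that $\mathcal E$ holds, there is no abort, and $G_4\le\eta$. Steps 3 and 4 and Lemma 2 give $\mathbb P(\mathcal G^c)\le5\rho$.

We always have $G\le G_1+G_4$. By Lemma 2, $G_1$ has tail at most $8e^{-\eta x^2/8}$. The same bound holds for $G_4$ conditionally on the first three stages. Thus $\mathbb E\,e^{2\lambda G}\le C^2$, and the Cauchy–Schwarz inequality gives
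$$\mathbb E\big[e^{\lambda G}\mathbf 1_{\mathcal G^c}\big]\le C\sqrt{5\rho}=\eta. \tag{4}$$

Fix a best treatment $i^*$. On $\mathcal G\cap\{G>\eta\}$, this treatment was discarded, and
$$G\le\mu^*-\mu_{I_2}+\eta\le\mu^*-b+3\eta .$$
Conditioning on the first two stages and applying part 1 of Lemma 3,
$$\mathbb E\big[e^{\lambda G}\mathbf 1_{\mathcal G}\mathbf 1\{G>\eta\}\big]\le\mathbb E\big[e^{\lambda(\mu^*-b+3\eta)}\,e^{-\lambda(\mu^*-b-\theta)}\big]=e^{\lambda(\theta+3\eta)}. \tag{5}$$

Adding (4) and (5) gives, uniformly in $\nu$,
$$\mathbb E_\nu\big[e^{\lambda G}\mathbf 1\{G>\eta\}\big]\le e^{\lambda(\theta+3\eta)}+\eta .$$
The right side tends to $e^{\lambda^2/2}$ as $\eta\downarrow0$. Let $\eta$ tend to zero slowly enough along the sequence that (3) continues to hold. The resulting designs prove the proposition. ∎

### A.4 Proofs of Theorems 2 and 4 and Corollary 1

Let $v=\sup_{c\ge0}\ell(c)e^{-c^2/2}$. A regular loss grows at most exponentially, so $0<v<\infty$.

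**Lower bound.** Under $\nu^{i,c}$, a miss gives $G=c$. The worst-case expected loss of any design is therefore at least $\ell(c)m(c)$. Lemma 1 gives $\liminf R^*(\ell)\ge\ell(c)e^{-c^2/2}$ for every $c>0$. Hence $\liminf R^*(\ell)\ge v$.

**Upper bound.** Extend the concave function $\log(\ell/v)$ by $-\infty$ to negative arguments. It lies below the convex function $x^2/2$ on $\mathbb R$. By the separation theorem, some affine function $\lambda x+a$ lies between the two. Lying below $x^2/2$ forces $a\le-\lambda^2/2$. Therefore
$$\ell(x)\le v\,e^{\lambda x-\lambda^2/2}\qquad\text{for all }x\ge0. \tag{6}$$
Equivalently, $\ell(x)e^{-x^2/2}\le ve^{-(x-\lambda)^2/2}$. So any sequence approaching the supremum $v$ converges to $\lambda$. Since $\ell(x)\to0$ as $x\downarrow0$, we must have $\lambda>0$.

Use the designs of Proposition 1 with this $\lambda$. For any $x>0$, monotonicity and (6) give
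$$\mathbb E_\nu\,\ell(G)\le\ell(x)+ve^{-\lambda^2/2}\,\mathbb E_\nu\big[e^{\lambda G}\mathbf 1\{G>x\}\big].$$
Thus $\limsup R^*(\ell)\le\ell(x)+v$. Letting $x\downarrow0$ proves Theorem 4.

**Theorem 2.** This is the case $\ell(x)=x$, for which $\lambda=1$ and $v=e^{-1/2}$.

**Corollary 1.** Fix $a>0$ and take $T=\lceil a^2V/\varepsilon^2\rceil$. Then $T/K\to\infty$ and $\varepsilon/u\to a$. Apply Theorem 4 to indicator losses with thresholds slightly above and slightly below $a$. It follows that the minimax probability of a shortfall greater than $\varepsilon$ tends to $e^{-a^2/2}$. This limit is below $\delta$ when $a^2>2\log(1/\delta)$ and above $\delta$ when $a^2<2\log(1/\delta)$. A larger budget never hurts, so $T^*\varepsilon^2/V\to2\log(1/\delta)$. ∎

### A.5 Proof of Theorem 3

The lower bound in part 1 is Lemma 1. For any $\lambda,c>0$, Markov's inequality shows that the designs of Proposition 1 satisfy
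$$\limsup m(c)\le e^{\lambda^2/2-\lambda c}.$$
Taking $\lambda=c$ completes part 1. Taking $\lambda=1$ gives a sequence that is asymptotically minimax, by Appendix A.4, and has $\limsup m(c)\le\min\{1,e^{1/2-c}\}$ for all $c$. It remains to prove the lower bound in part 2.

**Step 1: Embedding.** Draw $i$ with probabilities $w_i$, and put $n_i=Tw_i$. Let $X_t=ct+B_t$, with $B$ an independent Brownian motion. Generate the $j$th outcome of treatment $i$ as
$$\frac{\sigma_i^2}{u}\big(X_{j/n_i}-X_{(j-1)/n_i}\big).$$
These outcomes are independent $\mathcal N(cu,\sigma_i^2)$. Generate the other treatments' outcomes independently, as under $\nu^0$.

Let $\mathcal F_t$ be generated by $X$ up to time $t$, the index $i$, all outcomes of the other treatments, and the design's randomization. Let $\tau$ be the total number of subjects assigned to $i$, divided by $n_i$. Whether the design ever requests outcome $j+1$ of treatment $i$ is determined by $\mathcal F_{j/n_i}$. So $\tau$ is a bounded stopping time, and $A=\{\hat I=i\}$ belongs to $\mathcal F_\tau$. Moreover,
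$$\mathbb E_0\tau\le1,\qquad \alpha:=\mathbb P_0(A)\le\bar w,\qquad m(c)=\mathbb P_c(A^c).$$

**Step 2: A minimax design stops near the boundary.** Put $Z_t=X_t-t/2$ and $Y=Z_\tau+1/2$. Then
$$\mathbb E_0e^{Z_\tau}=1,\qquad \mathbb E_0Y\ge0,\qquad \mathbb E_0[e^Y\mathbf 1_{A^c}]=e^{1/2}m(1).$$
Jensen's inequality, conditional on $A$, gives $\mathbb E_0[Z_\tau\mathbf 1_A]\le\alpha\log(1/\alpha)$. Consequently,
$$\mathbb E_0\big[(e^Y-1-Y)\mathbf 1_{A^c}\big]\le e^{1/2}m(1)-1+\tfrac32\alpha+\alpha\log\frac1\alpha .$$
Asymptotic minimaxity implies $\limsup m(1)\le e^{-1/2}$, and $\alpha\to0$. The integrand is nonnegative, so the left side tends to zero. Hence $Y\to0$ in $\mathbb P_0$-probability.

**Step 3: It rarely continues past the boundary.** Fix $\epsilon>0$, and let $\tau_\epsilon$ be the first time $Z$ reaches $-1/2-\epsilon$. On $\{\tau_\epsilon<\tau\}$, optional stopping gives $\mathbb E_0[e^Y\mid\mathcal F_{\tau_\epsilon}]=e^{-\epsilon}$. On that event, Markov's inequality bounds the conditional probability of $Y\ge-\epsilon/2$ by $e^{-\epsilon/2}$. Therefore
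$$(1-e^{-\epsilon/2})\,\mathbb P_0(\tau_\epsilon<\tau)\le\mathbb P_0(Y<-\epsilon/2)\longrightarrow0 .$$

**Step 4: Change of measure.** Fix $c>0$ and $t<\infty$, and define
$$E=\{\tau_\epsilon\le t\}\setminus\big(\{\tau\le\tau_\epsilon\}\cap A^c\big).$$
This event belongs to $\mathcal F_{\tau_\epsilon\wedge t}$. By Step 3, $\mathbb P_0(E)\le\mathbb P_0(\tau_\epsilon<\tau)+\alpha\to0$. On $E$, the likelihood ratio of $\mathbb P_c$ to $\mathbb P_0$ at time $\tau_\epsilon$ is
$$\exp\big(cZ_{\tau_\epsilon}+(c-c^2)\tau_\epsilon/2\big)\le e^{t/8}.$$
So $\mathbb P_c(E)\to0$. Since $\{\tau_\epsilon\le t\}\setminus E\subseteq A^c$,
$$\liminf m(c)\ge\mathbb P_c(\tau_\epsilon\le t).$$
As $t\to\infty$, the right side tends to $\min\{1,e^{-(2c-1)(1/2+\epsilon)}\}$. Letting $\epsilon\downarrow0$ completes the proof. ∎
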